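# The Minimax Redundancy of Universal Multiparty Data Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several parties, each holding a sequence of length $n$, communicate over a noiseless broadcast channel until all of them know all the sequences. Tyagi and Watanabe gave a universal protocol that does this, for every individual input, with $O(\sqrt n)$ bits more than $n$ times the minimum omniscience rate of the joint type. We show that, for any fixed probability of error, the least possible excess is $\kappa\log n+O(\log\log n)$, where $\kappa$ is an explicit function of the alphabet sizes. For independent and identically distributed data, the same protocol comes within $O(\log n)$ bits of the best protocol designed for the true distribution. This determines the $\sqrt n$ term of the optimal average length and improves the known guarantee for universal secret key agreement. The protocol sends no acknowledgments. Each party hashes its current guess of the joint data, so that the same bits both describe its observation and show when it is time to stop.

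## I. Introduction

In the data exchange, or omniscience, problem, each of $m$ parties must learn the observations of all the others from bits broadcast to everyone. The two-party problem goes back to El Gamal and Orlitsky [1]. For independent and identically distributed (IID) data with a known distribution $P$, Csiszár and Narayan [2] found the minimum rate $R_{\rm CO}(P)$.

Tyagi and Watanabe [3] removed the need to know $P$. Their recursive data exchange protocol (RDE) handles every input $\mathbf x$ with $nR_{\rm CO}(P_{\mathbf x})+O(\sqrt n)$ bits, where $P_{\mathbf x}$ is the joint type [3, Theorem 3]. For IID data its average length is at most $nR_{\rm CO}(P)+O(\sqrt{n\log n})$ [3, Corollary 4]. The square root comes from acknowledgments. If hash bits are sent in batches of size $b$ and every batch is answered, the answers cost about $n/b$ bits and the last batch may overshoot by $b$ bits. To our knowledge, no smaller order of excess was known, even for two parties.

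In this paper we find both the optimal order and the optimal leading constant. Let $N_S$ be the size of the joint alphabet of a set $S$ of parties, and let $N$ be that of all the parties. We prove that for every fixed error probability $\epsilon\in(0,1)$, the smallest excess that can be guaranteed for all inputs is
$$
r_n(\epsilon)=\kappa\log n+O(\log\log n),\qquad \kappa=N-\frac12\min_{S}\,(N_S+N_{S^c}), \tag{1}
$$
where $S$ ranges over the nonempty proper subsets of the parties. Thus $\kappa=2$ for two binary sequences and $\kappa=5$ for three. This is the counterpart for data exchange of the redundancy $\frac{N-1}{2}\log n$ of universal lossless compression [4], [5].

For IID data we obtain the average length $nR_{\rm CO}(P)+\Lambda(P)\sqrt n+O(\log n)$, with an explicit $\Lambda(P)$ that cannot be improved even when $P$ is known. As an application, we get a universal secret key (SK) whose average length falls short of $n$ times the SK capacity by at most $\Lambda(P)\sqrt n+O(\log n)$.

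We keep two ideas from RDE. Parties start to speak in decreasing order of entropy, and parties that have recovered each other's data then act as one. What changes is how recovery is detected. Each party applies a common hash function to its guess of the joint data. While the guesses differ, the resulting bits are as useful as ordinary hash bits. When the guesses coincide, the bits coincide, and everyone can see this. A counting estimate for joint types shows that the guesses become correct early enough to pay for the whole comparison.

The result concerns the number of bits only. Our protocol uses up to $O(n)$ rounds, compared with $O(\sqrt n)$ for RDE, and, like RDE, it searches through exponentially large lists. We do not know whether the $\log\log n$ term in (1) is necessary.

Several other lines of work are related. Incremental Slepian–Wolf coding with acknowledgments was studied in [6], [7], and the single-shot protocols of [8], [9] also have a square-root overhead. For a known distribution, the $\sqrt n$ term of the worst-case length was found in [10] for two parties, by a protocol with overhead of roughly $n^{1/4}$ bits, and in [11] for $m$ parties. Our converse is a variable-length relative of the single-shot converses in those two papers. For SK length, logarithmic gaps were known for two parties with a known distribution [12], and in the setting of Kolmogorov complexity [13], [14]. Acknowledgments are less of an obstacle there, because they leak little even when they are numerous.

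Some of our tools are borrowed. Comparing hashes is the usual equality test [15], and confirming a tentative decision is a familiar step in feedback coding [16]. Our balancing step is a distributed form of the greedy rate assignment of [17], [18]. The splitting of contingency tables in Section VI-A is Lancaster's [19].

Section II defines the problem. Section III explains the protocol informally, and Section IV gives it in full, together with the main results. Section V treats SK agreement, and Section VI contains the proofs.

*Notations.* The parties form the set $\mathcal M=\{1,\dots,m\}$, $m\ge2$. Party $i$ has a finite alphabet $\mathcal X_i$ with at least two letters. Logarithms are to base 2, $n\ge4$, and $\log^+a=\max\{\log a,0\}$. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on the alphabets, except in (1), where they also depend on $\epsilon$. Those in $O_P(\cdot)$ may depend on $P$.

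| Notation | Meaning |
|---|---|
| $\ell$ | $\log n$ |
| $\mathcal X_A,\ N_A,\ N$ | $\prod_{i\in A}\mathcal X_i$, its size, and $N_{\mathcal M}$ |
| $\mathbf x_A,\ \mathbf z_A$ | the true data of the parties in $A$, and an arbitrary element of $\mathcal X_A^n$ |
| $P_{\mathbf z_A},\ T_i$ | the joint type of $\mathbf z_A$, and the type of $\mathbf x_i$ |
| $\lvert T\rvert$ | the number of sequences of type $T$ |
| $\Sigma$ | the partitions of $\mathcal M$ into at least two parts |

## II. Omniscience and Redundancy

We use the tree protocols of [3]. Each internal vertex of a binary tree is assigned to a party. That party selects the next edge using its observation, its private coins and the public coins. The path followed is the transcript $\Pi$, and $|\Pi|$ is its length. Every transmitted bit is counted. At a leaf each party outputs an estimate of $\mathbf x=\mathbf x_{\mathcal M}$, and $\mathsf{Omn}$ denotes the event that all the estimates are correct.

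By [2], [20],
$$
R_{\rm CO}(P)=\max_{\sigma\in\Sigma}\mathbb H_\sigma(P),\qquad \mathbb H_\sigma(P)=\frac1{|\sigma|-1}\sum_{S\in\sigma}H(X_{\mathcal M}\mid X_S). \tag{2}
$$

**Definition 1.** The *minimax redundancy* $r_n(\epsilon)$ is the infimum of the numbers $r$ for which some protocol satisfies, for every $\mathbf x\in\mathcal X_{\mathcal M}^n$,
$$
\Pr\big(\mathsf{Omn},\ |\Pi|\le nR_{\rm CO}(P_{\mathbf x})+r\big)\ge1-\epsilon .
$$

In these terms, [3] shows that $r_n(\epsilon)=O(\sqrt n+\log(1/\epsilon))$.

For a type $T$ on $\mathcal X_A$, define its *code length* and its *weight* by
$$
L(T)=nH(T)+\frac{N_A-1}{2}\,\ell,\qquad \omega(T)=|T|\,2^{-L(T)}, \tag{3}
$$
and put $L(\mathbf z_A)=L(P_{\mathbf z_A})$. For $\sigma\in\Sigma$ with $k$ parts, let
$$
I_\sigma=\frac{\sum_{S\in\sigma}L(\mathbf x_S)-L(\mathbf x)}{k-1},\qquad \kappa_\sigma=\frac{\sum_{S\in\sigma}(N-N_S)}{2(k-1)},
$$
$$
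\rho_\sigma(\mathbf x)=L(\mathbf x)-I_\sigma=n\mathbb H_\sigma(P_{\mathbf x})+\kappa_\sigma\ell. \tag{4}
$$

The constant $\kappa$ in (1) is the largest value of $\kappa_\sigma$ over partitions into two parts. Since $2\le N_S\le N/2$, we have $3N/4-1\le\kappa\le N-2$. Partitions with $k\ge3$ parts have smaller coefficients, by a margin that we shall need:
$$
\kappa_\sigma+\frac{k-2}{k-1}\le\frac{k(N-2)+2(k-2)}{2(k-1)}=\frac N2+\frac{N-4}{2(k-1)}\le\frac{3N}4-1\le\kappa. \tag{5}
$$

## III. Universal Protocol without Acknowledgments: An Idealized Account

This section is only motivation, and the proofs do not rely on it. We ignore terms of order $\log\log n$. We also suppose that the sequences with any given code length, rounded to an integer, carry a fraction $1/n$ of the total weight.

Let $R_A$ be the number of bits sent so far by the parties in $A$, and call $f(A)=L(\mathbf x_A)-R_A$ the residual of $A$. As in RDE, the parties that are speaking keep their residuals equal to a common level $t$, which decreases.

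**Example 1.** Let $m=2$ and $I=I_{\{1|2\}}$. Then $f(\{1,2\})=2t-I$, and stopping at level $t=I$ costs $\rho_{\{1|2\}}(\mathbf x)$ bits.

Consider the wrong sequences $\mathbf z_2$ that match the hashes and satisfy $L(\mathbf x_1,\mathbf z_2)\le L(\mathbf x_1,\mathbf x_2)$. Their expected number is about $2^{t-I}/n$. So party 1's best guess is already correct at level $I+\ell$, and the same holds for party 2. Neither can trust its guess yet, since there were about $n$ earlier levels at which a wrong guess could have looked just as good.

Suppose now that both parties send hashes of their guesses of the pair, using the same hash functions. From level $I+\ell$ on, their bits agree. A run of slightly more than $\ell$ agreements is unlikely to occur by chance anywhere in the execution, so the parties can stop when they see one. This happens at level $I$.

For a set $A$ of $k$ parties, the guesses become correct when $f(A)=t+\ell$. A run of $w=\ell/(k-1)$ unanimous steps is then enough. After it,
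$$
f(A)=t+\ell-kw=t-w,
$$
so $A$ can continue as a single party at level $t-w$.

Two points need more care. First, the other parties are still at level $t$. If they simply send $w$ bits each, they may pass the point at which a larger set could have decoded. We let them catch up one at a time, each computing how many bits it should send. Second, the estimate $1/n$ is false for some pairs of parties with small alphabets. For pairs we use the exact fraction, which can be computed from the marginal types.

## IV. Universal Protocol without Acknowledgments: Complete Description

Fix $\epsilon\in(0,1)$ and a sufficiently large integer $K$ that depends only on the alphabets. Set
$$
\gamma=\lceil K\log(\ell/\epsilon)\rceil,\qquad \Gamma=K\gamma,\qquad W=\Gamma+\ell,\qquad J_{\max}=\lceil\ell\rceil+\gamma. \tag{6}
$$

The parties maintain an integer *level* $t$, a partition of $\mathcal M$ into *groups*, and a *list* $\mathcal L_S\subseteq\mathcal X_S^n$ for each group $S$. All of these are public. A *block* is a nonempty union of groups, and it is *compound* if it contains at least two groups. For a block $A$, we say that $\mathbf z_A$ is *listed* if $\mathbf z_S\in\mathcal L_S$ for every group $S\subseteq A$.

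A few bits will be marked *uncounted*. They are part of $|\Pi|$, but not of the following bookkeeping. Let $R_A$ be the number of other bits sent so far by the parties in $A$, and define the *residual*
$$
f(\mathbf z_A)=L(\mathbf z_A)-R_A,\qquad f(A)=f(\mathbf x_A).
$$

Given a block $A$ and $\lambda\in[0,\ell]$, a *$\lambda$-candidate* is a listed $\mathbf z_A$ with
$$
t-\Gamma\le f(\mathbf z_A)\le t+\lambda. \tag{7}
$$
Let $S\subseteq A$ be a group and $\mathbf z_S\in\mathcal L_S$. If exactly one candidate extends $\mathbf z_S$, the *guess* $G(\mathbf z_S)$ is that candidate. Otherwise $G(\mathbf z_S)=\mathbf z_S$. In both cases $G(\mathbf z_S)$ determines $\mathbf z_S$.

To *merge* $A$ is to make it a single group. Its list consists of the candidates $\mathbf z_A$ such that $G(\mathbf z_S)=\mathbf z_A$ for every former group $S\subseteq A$. By induction over merges, the following holds at all times:

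> **(M)** Two distinct members of $\mathcal L_S$ differ in the sequence of every party in $S$.

Thus, as long as $\mathbf x_S\in\mathcal L_S$, every party in $S$ can identify $\mathbf x_S$ from its own observation. The lowest-numbered party speaks for the group. If no member of the list matches its observation, it sends zeros. A malformed message aborts the protocol.

A *fresh hash function* is a uniformly random map $g$ from the disjoint union of the sets $\mathcal X_A^n$ to $\{0,1\}$, drawn from unused public coins. A group $S$ *sends a hash bit* by sending $g(\mathbf x_S)$ for a fresh $g$. All $\mathbf z_S$ for which $g(\mathbf z_S)$ differs from the bit sent are then deleted from $\mathcal L_S$.

**Protocol 1: $\mathrm{TEST}(A,\lambda)$, for a block $A$ made of $k$ groups.**

1. If $k=1$, the group sends a hash bit, and the test *fails* after one step.
2. If $k\ge2$, compute the $\lambda$-candidates and the guesses, and keep them fixed during the test. Put $w=\lceil\lambda/(k-1)\rceil+\gamma$.
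3. In each step, draw one fresh $g$. Every group $S\subseteq A$ sends $g(G(\mathbf x_S))$. All $\mathbf z_S$ for which $g(G(\mathbf z_S))$ differs from this bit are deleted from $\mathcal L_S$.
4. The test *fails* as soon as the $k$ strings sent in it are pairwise distinct. It *succeeds* if they are all equal after $w$ steps. In that case $A$ is merged, keeping only candidates that are still listed. If neither has happened after $J_{\max}$ steps, abort.

Once the marginal types are known, everyone can compute
$$
\mu(t)=\frac1n+\sum_{i<j}\ \sum_{T}\frac{\omega(T)}{\omega(T_i)\,\omega(T_j)}. \tag{8}
$$
The inner sum is over the types $T$ on $\mathcal X_i\times\mathcal X_j$ that have marginals $T_i,T_j$ and satisfy $|L(T_i)+L(T_j)-L(T)-t|\le3W$.

**Protocol 2: Data exchange.**

1. *Start.* Each party $i$ sends $T_i$, using a Shannon code for the distribution proportional to $\omega$. It forms a group whose list is its type class, and then sends $\Gamma$ uncounted hash bits. Fix $t_i=\lceil f(\{i\})\rceil$ and set $t=\max_it_i$. From now on, party $i$ is *awake* if $t\le t_i$, and *asleep* otherwise. A block is awake if all its parties are.

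2. *Balancing.* Mark all awake groups unsettled. While there is an unsettled group, take the first one, $S$, and do the following.
   - Among all awake blocks $U\supseteq S$ and listed $\mathbf z_U$ with $\mathbf z_S=\mathbf x_S$, group $S$ finds one that minimizes $f(\mathbf z_U)$.
   - With a fixed-length uncounted message, it announces $U$ and the number $b$ obtained by clipping $\lceil f(\mathbf z_U)-t\rceil$ to $[0,J_{\max}]$. It then sends $b$ hash bits.
   - Merge $U$ using its $0$-candidates, even if $U=S$, and mark it settled.

3. If $\mathcal M$ is a single group, stop. Each party outputs the member of $\mathcal L_{\mathcal M}$ that matches its observation. Otherwise set $\lambda=0$.

4. *Round.* Abort if $t<-NW$. Let $A$ be the next awake block in a fixed cyclic order, and run $\mathrm{TEST}(A,\lambda)$.
   - If it succeeds after $w$ steps, decrease $t$ by $w$ and go to Step 2.
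   - If it fails after $J$ steps, every awake group outside $A$ sends $J$ hash bits, and $t$ is decreased by $J$. If this wakes a party, go to Step 2. Otherwise replace $\lambda$ by $\min\{\lambda+1,\log^+(1/\mu(t))\}$ and repeat Step 4.

Since $\mu(t)\ge1/n$, we always have $\lambda\le\ell$ and $w\le J_{\max}$. The transcript alone determines who speaks next and when to stop, so this is a tree protocol.

**Theorem 1.** *For every $n\ge4$, $\epsilon\in(0,1)$ and $\mathbf x\in\mathcal X^n_{\mathcal M}$, with probability at least $1-\epsilon$, Protocol 2 attains omniscience and*
$$
|\Pi|\le nR_{\rm CO}(P_{\mathbf x})+\kappa\log n+O\Big(\log\log n+\log\frac1\epsilon\Big). \tag{9}
$$
*If some $\sigma^*\in\Sigma$ satisfies $n\mathbb H_{\sigma^*}(P_{\mathbf x})\ge n\mathbb H_\sigma(P_{\mathbf x})+N\log n$ for all $\sigma\ne\sigma^*$, then $\kappa$ can be replaced by $\kappa_{\sigma^*}$. Every execution has length $O(n+\log(1/\epsilon))$.*

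**Theorem 2.** *(i) For all sufficiently large $n$ and all $\epsilon\in(0,1)$,*
$$
r_n(\epsilon)\ge\kappa\log n-2\log\frac1{1-\epsilon}-O(1).
$$
*(ii) Let $P$ be uniform on the simplex of distributions on $\mathcal X_{\mathcal M}$, and let $\mathbf X$ be IID with law $P$. For every protocol and every $u\ge0$,*
$$
\Pr\Big(\mathsf{Omn},\ |\Pi|\le\max_{\sigma\in\Sigma}\rho_\sigma(\mathbf X)-u\Big)=O(2^{-u/2}).
$$

Theorem 1 and part (i) give (1). Part (ii) shows that the refined coefficient $\kappa_{\sigma^*}$ is also optimal, outside a set of sources of vanishing volume.

We turn to IID data with a fixed law $P$. For $a$ in the support of $P$, let
$$
h_\sigma(a)=\frac1{|\sigma|-1}\sum_{S\in\sigma}\log\frac{P_S(a_S)}{P(a)},
$$
where $P_S$ is the marginal on $\mathcal X_S$. Its mean is $\mathbb H_\sigma(P)$. Let $\Sigma^*$ be the set of maximizers in (2). Let $(\xi_\sigma)_{\sigma\in\Sigma^*}$ be a centered Gaussian vector with the covariance of $(h_\sigma(X_{\mathcal M}))_{\sigma\in\Sigma^*}$, and put
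$$
\Lambda(P)=\mathbb E\max_{\sigma\in\Sigma^*}\xi_\sigma .
$$

**Corollary 3.** *Let $\pi_n$ be Protocol 2 with $\epsilon=1/n$, and let the data be IID with an arbitrary law $P$.*

*(i) The average length of $\pi_n$ is $nR_{\rm CO}(P)+\Lambda(P)\sqrt n+O_P(\log n)$. Every protocol with error probability at most $1/n$ under $P$, even one designed for $P$, has average length at least $nR_{\rm CO}(P)+\Lambda(P)\sqrt n-O_P(\log n)$.*

*(ii) Suppose that some protocol of worst-case length $l$ has error probability $\delta$ under $P$. Then $\pi_n$, cut off after $l+O(\log n)$ bits, has error probability at most $\delta+2/n$.*

If the maximizer in (2) is unique, then $\Lambda(P)=0$. The next example shows that the $\sqrt n$ term can be present.

**Example 2.** Let $X_2$ be a fair bit, $X_1=X_2\oplus V$ and $X_3=X_2\oplus V'$, where $X_2,V,V'$ are independent and $V,V'\sim\mathrm{Ber}(q)$ with $0<q<1/2$. Write $\alpha=-\log P_V(V)$ and $\alpha'=-\log P_V(V')$. The maximizers are $\{1|23\}$, $\{12|3\}$ and $\{1|2|3\}$. Their densities $h_\sigma$ are $2\alpha+\alpha'$, $\alpha+2\alpha'$ and $\frac32(\alpha+\alpha')$. Hence $\Lambda(P)$ is the expected maximum of two independent centered Gaussians of variance $\mathrm{Var}(\alpha)$, which is positive.

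## V. Application to Secret Key Agreement

We use the variable-length keys of [3, Section V]. A random binary string is an $(\epsilon,\delta)$-SK if two conditions hold. First, all parties recover it with probability at least $1-\epsilon$. Second, given its length, the joint law of the key, the transcript and the public coins is close to that in which the key is uniform and independent of the rest: the variational distance, averaged over the length, is at most $\delta$. The SK capacity is $C_{\rm SK}(P)=H(P)-R_{\rm CO}(P)$ [2].

As in [2], [3], the parties first attain omniscience and then hash the recovered data.

**Theorem 4.** *There is a protocol, not depending on $P$, that for every $P$ generates a $(1/n,3/n)$-SK of average length at least*
$$
nC_{\rm SK}(P)-\Lambda(P)\sqrt n-O_P(\log n).
$$

The corresponding loss in [3, Theorem 6] is $O_P(\sqrt{n\log n})$.

## VI. Technical Lemmas and Proofs

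### A. Sums over joint types

Let $\phi(j)=j!\,(e/j)^j$, with $\phi(0)=1$. By Stirling's formula, $\phi(j)$ is within constant factors of $\sqrt{j+1}$. For a type $T$ on $\mathcal X_A$,
$$
\omega(T)=n^{-(N_A-1)/2}\,\frac{\phi(n)}{\prod_a\phi(nT(a))}.
$$
It follows that
$$
\omega(T)=\Omega(n^{1-N_A}),\qquad \sum_T\omega(T)=O(1). \tag{10}
$$
For the second bound, the factor of the largest count cancels $\phi(n)$ up to a constant, and summing over each of the other $N_A-1$ counts contributes $O(\sqrt n)$.

For a table $u=(u_{ab})$ of nonnegative integers, with row sums $u_{a+}$, column sums $u_{+b}$ and total $u_{++}$, define
$$
\Psi(u)=\frac{\prod_a\phi(u_{a+})\prod_b\phi(u_{+b})}{\phi(u_{++})\prod_{a,b}\phi(u_{ab})},\qquad \Phi(u)=\sum_{a,b}u_{ab}\log u_{ab}.
$$
Since $\ell\ge2$, constant factors can be absorbed into $\ell^{O(1)}$.

**Lemma 5.** *Fix the row and column sums of a $p\times q$ table, where $p,q\le N$ and the total is at most $n$.*

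*(a) The sum of $\Psi(u)$ over all such tables is at most $\ell^{O(1)}n^{(p-1)(q-1)/2}$.*

*(b) If $p\ge4$ and $q\ge2$, the sum over those tables for which $\Phi(u)$ lies in a given interval of length one is at most $\ell^{O(1)}n^{(p-1)(q-1)/2-1}$.*

*Proof.* Choose a set of rows. Let $u''$ be the table formed by these rows, and let $u'$ be obtained from $u$ by replacing them with their sum. Direct substitution gives
$$
\Psi(u)=\Psi(u')\Psi(u''),
$$
and $\Phi(u)-\Phi(u'')$ depends only on $u'$. The margins of $u'$ are fixed, and $u'$ determines the margins of $u''$. The numbers $(p-1)(q-1)$ for $u'$ and $u''$ add up to that for $u$. All of this also holds for columns, and $\Psi=1$ for a table with one row or one column.

Summing first over $u''$ and then over $u'$ therefore reduces (a) to the $2\times2$ case. Splitting off four rows and then two columns reduces (b) to (a) and the $4\times2$ case.

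For a table with two columns, write row $a$ as $(j_a,n_a-j_a)$ and put $v_a=1+\min\{j_a,n_a-j_a\}$. The numbers $n_a$ and $\sum_aj_a$ are fixed. Since $\phi(j+j')/(\phi(j)\phi(j'))$ is within constant factors of $(1+\min\{j,j'\})^{-1/2}$,
$$
\Psi(u)\le O(\sqrt n)\prod_av_a^{-1/2}. \tag{11}
$$
With two rows, $\sum(v_1v_2)^{-1/2}\le\frac12\sum(1/v_1+1/v_2)=O(\ell)$. This proves (a).

Now take four rows. Divide the range of each $j_a$ into $O(\ell)$ intervals, each lying on one side of $n_a/2$, on each of which $V\le v_a<2V$ for a power of two $V$. Such an interval has at most $V$ elements. Fix one interval $\mathcal I_a$, with parameter $V_a$, for each row, and number the rows so that $V_1\le V_4$. Fix $j_1\in\mathcal I_1$ as well. We claim that at most $O(\ell\sqrt{V_2V_3})$ pairs $(j_2,j_3)\in\mathcal I_2\times\mathcal I_3$ give a table with $\Phi$ in the prescribed interval.

Row $a$ contributes $\psi_a(j_a)$ to $\Phi$, where $\psi_a(j)=j\log j+(n_a-j)\log(n_a-j)$. This function is convex, and its increments between consecutive integers are $O(\ell)$ in absolute value. Between the endpoints of $\mathcal I_a$, its second derivative is at least $1/(2V_a)$. Let $c_a=\min\mathcal I_a$. For $a=2,3$, the sequence $\psi_a(j)-(j-c_a)^2/(4V_a)$ is therefore convex on $\mathcal I_a$. It extends piecewise linearly to a convex $O(\ell)$-Lipschitz function on $\mathbb R$. The sequence $\psi_4$ has such an extension too, and $j_4$ is an affine function of $(j_2,j_3)$. Thus $\Phi$ agrees, at the pairs being counted, with
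$$
F(y_2,y_3)=\frac{(y_2-c_2)^2}{4V_2}+\frac{(y_3-c_3)^2}{4V_3}+F_0(y_2,y_3),
$$
where $F_0$ is convex and $O(\ell)$-Lipschitz on $\mathbb R^2$.

On the unit square centered at a counted pair, $F$ varies by $O(\ell)$. The number of pairs is thus at most the area of the set on which $F$ lies in a certain interval of length $d=O(\ell)$. Substitute $y_a=c_a+\sqrt{2V_a}\,\zeta_a$, so that $F$ becomes $\|\zeta\|^2/2$ plus a convex function. Use polar coordinates with radius $\varrho$ about the minimizer of $F$. On each ray, $F-\varrho^2/2$ is convex with nonnegative derivative at $0$, and so it is nondecreasing. The integral of $\varrho\,d\varrho$ over the part of the ray in our set is therefore at most $d$. The area is $O(d)$ in the coordinates $\zeta$, and $O(d\sqrt{V_2V_3})$ in the original ones. This proves the claim.

The four chosen intervals hence contain $O(\ell V_1\sqrt{V_2V_3})\le O(\ell\sqrt{V_1V_2V_3V_4})$ admissible tables. By (11), these contribute $O(\ell\sqrt n)$. There are $O(\ell^4)$ choices of intervals, so the total is $O(\ell^5n^{3/2-1})$. ∎

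**Lemma 6.** *Let $S_1,\dots,S_k$, $k\ge2$, partition $A$, and fix a type $Q_j$ on each $\mathcal X_{S_j}$. The types on $\mathcal X_A$ with these marginals have total weight at most $\ell^{O(1)}\prod_j\omega(Q_j)$. If $|A|\ge3$, those whose code length lies in a given interval of length one have total weight at most $\ell^{O(1)}n^{-1}\prod_j\omega(Q_j)$.*

*Proof.* For $k=2$, regard $u=nT$ as a $p\times q$ table. Then
$$
\omega(T)=\omega(Q_1)\,\omega(Q_2)\,\Psi(u)\,n^{-(p-1)(q-1)/2},
$$
and $L(T)+\Phi(u)$ is constant. If $|A|\ge3$, one of the two parts contains at least two parties, so its alphabet has at least four letters. Lemma 5 now applies.

For larger $k$, first apply this case to the two parts $S_1\cup\dots\cup S_{k-1}$ and $S_k$. Then sum over the type of the former, using the first assertion inductively. ∎

### B. The error event

Fix $\mathbf x$. Until the end of the proof of Theorem 1, implied constants do not depend on $K$. For any fixed constant $c\ge1$, a large enough $K$ gives
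$$
c\gamma<\Gamma,\qquad c\le W,\qquad W^c2^{-\gamma}\le\epsilon, \tag{12}
$$
for all $n$ and $\epsilon$. For the last inequality, put $y=\log(\ell/\epsilon)\ge1$, and note that $W\le3K^22^y$ and $\gamma\ge Ky$. In particular, $\log W\le\gamma$.

A *phase* consists of one balancing and the rounds that follow it. Every phase but the last ends with a successful test or with a party waking, so there are at most $2m$ phases. An execution is *sound* at a given moment if it has not aborted and $\mathbf x_S\in\mathcal L_S$ has held so far for every group $S$.

For $D\subseteq\mathcal M$ with $|D|\ge3$, put $\mu_D=1/n$. For $D=\{i,j\}$, let $\mu_D$ be the sum of $\omega(T)/(\omega(T_i)\omega(T_j))$ over the types $T$ with marginals $T_i,T_j$ and $|L(T)-L(\mathbf x_D)|\le W$.

Suppose that $\mathrm{TEST}(D,\lambda)$ begins in a sound execution, that $D$ is compound, and that $\mathbf x_D$ is a candidate. Then
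$$
\lambda\le\log(1/\mu_D)+O(\gamma). \tag{13}
$$
For $|D|\ge3$ this holds because $\lambda\le\ell$. Let $D=\{i,j\}$. By soundness, $\mathbf x_i$ and $\mathbf x_j$ were $0$-candidates in the last balancing, and failed rounds leave $f(\{i\})-t$ and $f(\{j\})-t$ unchanged. Both residuals therefore lie in $[t-\Gamma,t]$. It follows that
$$
L(T_i)+L(T_j)-L(\mathbf x_D)=f(\{i\})+f(\{j\})-f(D)
$$
is within $2W$ of $t$, and so $\mu_D\le\mu(t)$. If $\lambda>0$, then $\lambda\le\log(1/\mu(t))$, which gives (13). If $\lambda=0$, use the bound $\mu_D\le\ell^{O(1)}$ from Lemma 6.

In a sound execution, (M) shows that the set of parties at which a listed $\mathbf z_A$ agrees with $\mathbf x_A$ is empty or a block.

**Lemma 7.** *Outside an event $\mathcal E_1$ of probability $O(2^{-\gamma})$, the following holds at every moment after Step 1 at which the execution is sound and no test is in progress. Let $\mathbf z_A\ne\mathbf x_A$ be listed, and suppose that $C=\{i\in A:\mathbf z_i=\mathbf x_i\}$ is nonempty. Then:*

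*(a) $f(\mathbf z_A)\ge f(C)+\Gamma-O(\gamma)$.*

*(b) If $\mathrm{TEST}(A,\lambda)$ is about to begin and both $\mathbf z_A$ and $\mathbf x_A$ are candidates, then $f(\mathbf z_A)\ge f(C)+\lambda+\Gamma-O(\gamma)$.*

*Proof. A supermartingale.* Fix a nonempty set $B$ and a $\mathbf z_B$ such that, for every $i\in B$, $\mathbf z_i$ has type $T_i$ and differs from $\mathbf x_i$. Let $\beta_B$ be the number of hash bits and test bits sent by $B$, including the uncounted ones, less $(k-1)w$ for each successful test on a subset of $B$. Here $k$ and $w$ are the parameters of that test. Define
$$
Y(\mathbf z_B)=2^{\beta_B}\,\mathbf 1\{\text{the execution is sound, } B\text{ is a block, and }\mathbf z_B\text{ is listed}\}.
$$
Just after the types are sent, $Y=1$, and once $Y$ is zero it stays zero. We show that $Y$ is a supermartingale when each test is treated as a single operation.

A hash bit from a group inside $B$ doubles $2^{\beta_B}$, and $\mathbf z_B$ survives it with probability $1/2$. Other hash bits, and the merges in balancing, do not increase $Y$.

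Consider a test on a compound block $A$ that begins with $Y>0$. Condition on the past and on the values of the test's hash functions at the true guesses $G(\mathbf x_S)$. This determines the strings sent and the outcome. There are two cases in which $Y$ can remain positive.

- *The test fails after $J$ steps.* Consider the points $G(\mathbf z_S)$ for the groups $S\subseteq A\cap B$. We have $G(\mathbf z_S)\ne G(\mathbf x_S)$, since a guess determines its argument. The strings sent are pairwise distinct. Hence, if $G(\mathbf z_S)$ equals $G(\mathbf x_{S'})$ or $G(\mathbf z_{S'})$ for some $S'\neq S$, then $\mathbf z_B$ is no longer listed after the test. Otherwise these points are distinct from one another and from all the true guesses. If there are $k'$ of them, $\mathbf z_B$ survives with probability $2^{-k'J}$, while $\beta_B$ grows by $k'J$.

- *The test succeeds and the execution stays sound.* Then all the true guesses equal $\mathbf x_A$. If $A\cap B=\emptyset$, then $Y$ is unchanged. If $A$ meets both $B$ and its complement, then $B$ ceases to be a block. If $A\subseteq B$, survival requires $\mathbf z_A\ne\mathbf x_A$ to have the same $w$ hash values as $\mathbf x_A$. This has probability $2^{-w}$, while $\beta_B$ grows by $w$.

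In each case the conditional expectation of $Y$ does not increase.

*A weighted sum.* Let $B,C$ be disjoint and nonempty, and let $A=B\cup C$. Let $\mathcal F$ be a family of sets of size at least two, any two of which are nested or disjoint, and each of which is a subset of $B$ or equals $A$. Let $\mathcal Z$ consist of the $\mathbf z_A$ such that $\mathbf z_C=\mathbf x_C$, $\mathbf z_B$ is as above, and $|L(\mathbf z_D)-L(\mathbf x_D)|\le W$ for all $D\in\mathcal F$. We claim that
$$
\sum_{\mathbf z_A\in\mathcal Z}2^{L(\mathbf x_C)-L(\mathbf z_A)}\le W^{O(1)}\prod_{i\in B}\omega(T_i)\prod_{D\in\mathcal F}\mu_D. \tag{14}
$$

A joint type $T$ with marginal $P_{\mathbf x_C}$ has $|T|/|P_{\mathbf x_C}|$ sequences that extend $\mathbf x_C$. It therefore contributes at most $\omega(T)/\omega(P_{\mathbf x_C})$ to the left side. Form the inclusion tree whose internal nodes are $A$ and the members of $\mathcal F$, and whose leaves are $C$ and the singletons of $B$. Starting at the root, sum over the type of each internal node, with the types of its children fixed.

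By Lemma 6, this replaces the weight of the node by the product of the weights of its children, times $\ell^{O(1)}$. At a node $D\in\mathcal F$, the constraint on the code length improves the factor to $W^{O(1)}\mu_D$. For $|D|\ge3$, this follows from the second part of Lemma 6, applied to $O(W)$ unit intervals. For $|D|=2$, it is the definition of $\mu_D$. At the leaves the factor $\omega(P_{\mathbf x_C})$ cancels, and (14) follows.

Apply the maximal inequality for nonnegative supermartingales to $\sum_{\mathcal Z}2^{L(\mathbf x_C)-L(\mathbf z_A)}Y(\mathbf z_B)$. Except with probability $2^{-\gamma}$, this sum never exceeds $2^\gamma$ times the right side of (14). Let $\mathcal E_1$ be the union of the exceptional events over the $O(1)$ triples $(B,C,\mathcal F)$. Outside $\mathcal E_1$, every $\mathbf z_A\in\mathcal Z$ with $Y(\mathbf z_B)>0$ satisfies
$$
L(\mathbf z_A)-L(\mathbf x_C)\ge\beta_B+\sum_{i\in B}\log\frac1{\omega(T_i)}+\sum_{D\in\mathcal F}\log\frac1{\mu_D}-O(\gamma). \tag{15}
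$$

*Conclusion.* Let $\mathbf z_A$ and $C$ be as in the statement, and put $B=A\setminus C$. Let $\mathcal F$ be the family of subsets of $B$ on which a test has succeeded so far. For $D\in\mathcal F$, both $\mathbf z_D$ and $\mathbf x_D$ were candidates in that test. By (7), their code lengths differ by at most $W$, so (15) applies.

The type of party $i$ costs at most $\log(1/\omega(T_i))+O(1)$ bits. By (13), the test on $D$ has $(k-1)w\le\log(1/\mu_D)+O(\gamma)$. Since the first $\Gamma$ hash bits of each party are uncounted,
$$
R_B\le\beta_B-\Gamma+\sum_{i\in B}\log\frac1{\omega(T_i)}+\sum_{D\in\mathcal F}\log\frac1{\mu_D}+O(\gamma).
$$
Subtracting this from (15) gives (a), because $f(\mathbf z_A)-f(C)=L(\mathbf z_A)-L(\mathbf x_C)-R_B$.

Under the hypothesis of (b), inequality (15) also applies with $\mathcal F\cup\{A\}$. The additional term $\log(1/\mu_A)$ is at least $\lambda-O(\gamma)$ by (13). ∎

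Call a test on a compound block *blank* if it begins in a sound execution and the true guesses are pairwise distinct. The strings sent in a blank test are independent and uniformly random.

Put $Q=(m+1)J_{\max}$. Call a round *critical* if, when it begins, either $f(U)\le t+Q$ for some awake compound block $U$, or $t\le t_i+Q$ for some sleeping party $i$.

Let $\mathcal E_2$ be the event that some blank test does not fail. Let $\mathcal E_3$ be the event that a blank test in one of the first $W^2$ critical rounds lasts more than $\gamma$ steps. Put $\mathcal E=\mathcal E_1\cup\mathcal E_2\cup\mathcal E_3$.

**Lemma 8.** $\Pr(\mathcal E)\le\epsilon$.

*Proof.* Given the past, a blank test succeeds or aborts with probability at most
$$
2^{-(k-1)w}+m^22^{-J_{\max}}\le2^{-\gamma}\big(2^{-\lambda}+m^2/n\big).
$$
Tests begin at distinct integer levels between $-NW$ and $\max_it_i=O(n)$. Each type in (8) contributes to at most $6W+1$ levels. By Lemma 6, the sum of $\mu(t)$ over this range is therefore at most $W^{O(1)}$.

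The update of $\lambda$ gives $2^{-\lambda_{\rm new}}\le\frac122^{-\lambda_{\rm old}}+\mu(t)$. So the sum of $2^{-\lambda}$ over the tests of one phase is at most $2+2\sum_t\mu(t)$. Thus, in every execution, the conditional probabilities above add up to at most $W^{O(1)}2^{-\gamma}$. This bounds $\Pr(\mathcal E_2)$.

Whether a round is critical, and whether its test is blank, is determined when the round begins. Hence $\Pr(\mathcal E_3)\le W^2m^22^{-\gamma}$. Lemma 7 and (12) complete the proof. ∎

### C. Proof of Theorem 1

We first record a fact about parties that have not begun to speak. Let $U$ be nonempty, and let $i\notin U$ be a party that has sent no counted bits other than its type. Then
$$
f(U\cup\{i\})\ge f(U)-O(1). \tag{16}
$$
Indeed, adding $i$ increases the code length by at least $\frac12N_U(N_i-1)\ell\ge(N_i-1)\ell$. By (10), its type costs at most $(N_i-1)\ell+O(1)$ bits.

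**Lemma 9.** *Suppose that $\mathcal E$ does not occur. Then the execution is sound until it stops in Step 3, and the following hold.*

*(i) Throughout each balancing, $f(U)\ge t-O(\gamma)$ for every awake block $U$.*

*(ii) When a round begins, $t-O(\gamma)\le f(S)\le t$ for every awake group $S$, and $f(U)\ge t+\lambda-O(\gamma)$ for every awake compound block $U$.*

*(iii) A test that fails in a critical round lasts at most $\gamma$ steps.*

*Proof.* We use induction over the execution. Assume that a phase begins soundly and that, for some $\eta$ with $1\le\eta=O(\gamma)$,
$$
f(U)\ge t-\eta\ \text{ for all awake blocks }U,\qquad f(S)\le t+J_{\max}\ \text{ for all groups }S. \tag{17}
$$
In the first phase this follows from the definition of $t_i$ and (16). We prove the assertions for the current phase, and show that (17) holds for the next one with $\eta$ increased by $O(\gamma)$. There are at most $2m$ phases, so all the constants remain independent of $K$. By (12), we may therefore assume that $\Gamma$ exceeds every sum of $O(\gamma)$ terms that appears below.

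*Balancing.* Let $\mathbf z_U$ be the minimizer found by $S$. If $\mathbf z_U\ne\mathbf x_U$, the two agree exactly on some block $C\supseteq S$. Lemma 7(a) then gives $f(\mathbf z_U)>f(\mathbf x_C)$, which contradicts minimality. So $\mathbf z_U=\mathbf x_U$, and $U$ minimizes $f$ over the awake blocks containing $S$.

Since $f(U)\le f(S)\le t+J_{\max}$, the number $b$ is not clipped from above. After the $b$ bits are sent, $f(U)\le t$. If $b>0$, all awake blocks containing $S$ still have residual greater than $t-1$, and other blocks are unaffected. The first inequality in (17) is thus preserved.

In particular, $\mathbf x_U$ is a $0$-candidate. Any other listed sequence that agrees with it on a group has residual at least $t-\eta+\Gamma-O(\gamma)>t$, by Lemma 7(a), and so is not a candidate. The merge therefore keeps $\mathbf x_U$. This proves (i). At the end of the balancing, $t-\eta\le f(S)\le t$ for all awake groups.

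*Rounds.* A failed round of $J$ steps leaves $f(S)-t$ unchanged for awake groups. For an awake compound block $U$, it lowers $f(U)-t$ by at least $J$ and at most $mJ$. Put
$$
s(U)=f(U)-t-\lambda,\qquad \eta'=\eta+2^m(m\gamma+1).
$$
We claim that, whenever a round of this phase begins,
$$
s(U)\ge-\eta'\quad\text{for all awake compound blocks }U. \tag{18}
$$
We first draw three consequences for a round up to which (18) has held.

(A) *The round does not abort because of its level.* Let $\sigma\in\Sigma$ be the current partition. Every group, awake or asleep, has $f(S)\le t$. Also $f(\mathcal M)\ge t-O(\gamma)$, by (16) applied to the block of all awake parties. Therefore
$$
I_\sigma=\frac{\sum_{S\in\sigma}f(S)-f(\mathcal M)}{|\sigma|-1}\le t+O(\gamma). \tag{19}
$$
Subadditivity of entropy gives $I_\sigma\ge-N\ell/2$. Hence $t\ge-NW$.

(B) *A test on a compound block $A$ is blank and fails if $s(A)>0$. It succeeds and preserves soundness if $s(A)\le0$.* Suppose a listed $\mathbf z_A\ne\mathbf x_A$ agrees with $\mathbf x_A$ on two or more groups. By Lemma 7(a) and (18),
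$$
f(\mathbf z_A)\ge t+\lambda-\eta'+\Gamma-O(\gamma)>t+\lambda,
$$
so it is not a candidate. If $s(A)>0$, then $\mathbf x_A$ is not a candidate either. No two true guesses can then be equal. The test is blank, and it fails because $\mathcal E_2$ does not occur.

If $s(A)\le0$, then $\mathbf x_A$ is a candidate by (18). A candidate that agrees with it on exactly one group would have residual at least $t-\eta+\lambda+\Gamma-O(\gamma)>t+\lambda$, by Lemma 7(b). This is impossible. All the true guesses therefore equal $\mathbf x_A$, the test succeeds, and $\mathbf x_A$ is kept.

(C) *Assertion (iii) holds for this round.* In the first critical round of a phase, one of the quantities $f(U)-t$ or $t-t_i$ is at most $Q$. It falls by at least one in each failed round, and it is at least $-\eta'$ whenever a round of that phase begins. So each phase has had at most $Q+\eta'+1=O(W)$ critical rounds, and the total so far is at most $W^2$. By (B), a failed test is either blank or has a single step. Since $\mathcal E_3$ does not occur, (iii) follows.

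We now prove (18) for round $j$ of the phase, assuming it for the earlier rounds. We may suppose that $s(U)\le0$. Let $j_0$ be the least index such that $s(U)\le0$ at the beginning of each of the rounds $j_0,\dots,j$. By (B), $U$ was not tested in rounds $j_0,\dots,j-1$, since the phase would then have ended. Thus $j-j_0<2^m$.

These rounds are critical, since $f(U)-t\le\ell$ in each of them. If $j_0$ is not the first round of the phase, then round $j_0-1$ is critical as well, because it began with $f(U)-t\le\ell+mJ_{\max}\le Q$. By (C), and because $\lambda$ grows by at most one per round, each of these rounds lowers $s(U)$ by at most $m\gamma+1$. Before them, we had either $s(U)>0$, at round $j_0-1$, or $s(U)\ge-\eta$, at the first round of the phase, where $\lambda=0$. This proves (18), and with it (ii).

*The end of the phase.* Let $t$ and $t'$ be the levels before and after the last round of the phase. First consider blocks that were already awake.

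If the test failed, a party has woken, so the round was critical. By (iii), these blocks now have residual at least $t'-\eta'-m\gamma$.

If the test succeeded on a block $A$ of $k$ groups, then blocks disjoint from $A$ are unaffected. Every block containing $A$ now has residual at least
$$
t+\lambda-\eta'-kw\ge t'-\eta'-O(\gamma),
$$
and $f(A)\le t+\lambda-kw\le t'$.

A newly woken party $i$ has $f(\{i\})>t_i-1\ge t'-1$. By (16), the lower bound extends to blocks that contain such parties, with a loss of $O(1)$. Finally, every group has residual at most $t\le t'+J_{\max}$. This gives (17) for the next phase. ∎

*Proof of Theorem 1.* In every execution, failed rounds cost at most $m$ bits for each unit by which the level falls, and the level falls by $O(n+W)$ in total. All other operations together cost $O(W)$ bits. This gives the bound on the worst-case length.

Suppose now that $\mathcal E$ does not occur. By Lemma 8 this has probability at least $1-\epsilon$. By Lemma 9 and (M), all parties output $\mathbf x$. Let $t_*$ be the final level. There are $O(\Gamma)$ uncounted bits, so Lemma 9(i) gives
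$$
|\Pi|=L(\mathbf x)-f(\mathcal M)+O(\Gamma)\le L(\mathbf x)-t_*+O(\Gamma). \tag{20}
$$
We compare $t_*$ with the quantities $I_\sigma$. If any round was played, let $\sigma$, $t$, $\lambda$ and the residuals refer to the beginning of the last one, and put $k=|\sigma|$.

*Case 1: no round was played.* After Step 1 we have $f(\{i\})\le t_*$ for all $i$, and $f(\mathcal M)\ge t_*-O(1)$ by (16). So $t_*\ge I_\sigma-O(1)$, where $\sigma$ is the partition into singletons.

*Case 2: the last test failed.* A party woke, so the round was critical and $t_*\ge t-\gamma$. By (19), $t_*\ge I_\sigma-O(\gamma)$.

In the remaining cases the last test succeeded, on a block $A$ of $k_A\ge2$ groups. The awake parties then form a compound block. Lemma 9(ii) and (16) give $f(\mathcal M)\ge t+\lambda-O(\gamma)$. Consequently,
$$
I_\sigma\le t-\frac\lambda{k-1}+O(\gamma),\qquad t_*\ge t-\frac{\lambda}{k_A-1}-O(\gamma). \tag{21}
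$$

*Case 3: $A=\mathcal M$.* Then $k_A=k$, and again $t_*\ge I_\sigma-O(\gamma)$.

In Cases 1–3, (4) and (20) yield
$$
|\Pi|\le\rho_\sigma(\mathbf x)+O(\Gamma). \tag{22}
$$

*Case 4: $A\ne\mathcal M$.* Then $k\ge3$ and $t_*\ge t-\lambda-O(\gamma)$. Since $\lambda\le\ell$, (20) and (21) yield
$$
|\Pi|\le\rho_\sigma(\mathbf x)+\frac{k-2}{k-1}\,\ell+O(\Gamma). \tag{23}
$$
Let $\sigma'\in\Sigma$ be obtained from $\sigma$ by joining the groups in $A$. We have $f(A)\le t+\lambda$, and all other groups have residual at most $t$. Together with the bound on $f(\mathcal M)$, this gives $I_{\sigma'}\le t+O(\gamma)$. So we also have
$$
|\Pi|\le\rho_{\sigma'}(\mathbf x)+\ell+O(\Gamma). \tag{24}
$$

By (2), (4) and (5), the right sides of (22) and (23) are at most $nR_{\rm CO}(P_{\mathbf x})+\kappa\ell+O(\Gamma)$. With $K$ now fixed, $\Gamma=O(\log\log n+\log(1/\epsilon))$. This proves (9).

Finally, let $\sigma^*$ be as in the theorem. Every $\tau\ne\sigma^*$ satisfies $\rho_\tau(\mathbf x)+\ell\le\rho_{\sigma^*}(\mathbf x)$, because $\kappa_\tau+1\le N$. In Cases 1–3, (22) gives $|\Pi|\le\rho_{\sigma^*}(\mathbf x)+O(\Gamma)$. In Case 4, at least one of $\sigma,\sigma'$ differs from $\sigma^*$, and (23) or (24) gives the same bound. ∎

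### D. Proof of Theorem 2

The converse rests on a form of Kraft's inequality for data exchange.

**Lemma 10.** *For every protocol, every $\sigma\in\Sigma$ with $k$ parts, and all nonnegative functions $q_S$ on $\mathcal X_S^n$, $S\in\sigma$,*
$$
\sum_{\mathbf x}\mathbb E\Big[\mathbf 1_{\mathsf{Omn}}\,2^{-\frac{k-1}k|\Pi|}\,\Big|\,\mathbf x\Big]\prod_{S\in\sigma}q_S(\mathbf x_S)^{1/k}\le\prod_{S\in\sigma}\Big(\sum_{\mathbf z_S}q_S(\mathbf z_S)\Big)^{1/k}.
$$

*Proof.* It suffices to prove this with all the coins fixed. The inputs that reach a leaf $v$ then form a product set $\mathcal R_v=\prod_{S\in\sigma}\mathcal R_{v,S}$. Let $\mathcal C_v\subseteq\mathcal R_v$ consist of the inputs on which omniscience is attained. Each projection $\mathbf x\mapsto\mathbf x_S$ is injective on $\mathcal C_v$, since a party's output depends only on its observation and on $v$. Let $q$ be the product of the measures $q_S$. Hölder's inequality gives
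$$
\sum_{\mathbf x\in\mathcal C_v}\prod_Sq_S(\mathbf x_S)^{1/k}\le\prod_Sq_S(\mathcal R_{v,S})^{1/k}=q(\mathcal R_v)^{1/k}.
$$
Write $|v|$ for the depth of $v$. A second application of Hölder's inequality gives
$$
\sum_v2^{-\frac{k-1}k|v|}q(\mathcal R_v)^{1/k}\le\Big(\sum_v2^{-|v|}\Big)^{\frac{k-1}k}\Big(\sum_vq(\mathcal R_v)\Big)^{1/k}.
$$
The first factor is at most one by Kraft's inequality, and the sets $\mathcal R_v$ are disjoint. ∎

*Proof of Theorem 2.* Take $q_S(\mathbf z_S)=2^{-L(\mathbf z_S)}$, which has total mass $O(1)$ by (10). By (4),
$$
\prod_Sq_S(\mathbf x_S)^{1/k}=2^{-L(\mathbf x)+\frac{k-1}k\rho_\sigma(\mathbf x)}.
$$
Hence, for every real $u$,
$$
\sum_{\mathbf x}2^{-L(\mathbf x)}\Pr\big(\mathsf{Omn},\ |\Pi|\le\rho_\sigma(\mathbf x)-u\ \big|\ \mathbf x\big)=O\big(2^{-\frac{k-1}ku}\big). \tag{25}
$$

In the setting of (ii), the joint type is uniformly distributed over all types, and $\mathbf X$ is uniform within its type class. By (10), $\Pr(\mathbf X=\mathbf x)=O(2^{-L(\mathbf x)})$. Summing (25) over $\sigma$ proves (ii).

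For (i), choose $\sigma=\{S,S^c\}$ with $\kappa_\sigma=\kappa$. Consider the source in which all parties in $S$ see one fair bit and all parties in $S^c$ see another, independent, fair bit. For any $\tau\in\Sigma$, the difference $H(P)-\mathbb H_\tau(P)$ is nonnegative, and it vanishes exactly when the parts of $\tau$ are mutually independent. So $\sigma$ is the unique maximizer in (2) for this source. By continuity, it remains the maximizer on a neighborhood of this source in the simplex.

For large $n$, this neighborhood contains $\Omega(n^{N-1})$ types, and by (10) their total weight is $\Omega(1)$. For inputs of these types, $\rho_\sigma(\mathbf x)=nR_{\rm CO}(P_{\mathbf x})+\kappa\ell$. If a protocol satisfies Definition 1 with excess $r$, then (25) with $u=\kappa\ell-r$ gives
$$
1-\epsilon=O\big(2^{-(\kappa\ell-r)/2}\big).
$$
Taking logarithms proves (i). ∎

### E. Proofs of Corollary 3 and Theorem 4

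*Proof of Corollary 3.* Let $Z_\sigma=\sum_{j=1}^nh_\sigma(X_{\mathcal M,j})$ and $Z=\max_{\sigma\in\Sigma}Z_\sigma$. Then $0\le Z\le O_P(n)$. By the data processing inequality,
$$
Z_\sigma-n\mathbb H_\sigma(P_{\mathbf X})=\frac n{|\sigma|-1}\sum_{S\in\sigma}\big[D(P_{\mathbf X}\|P)-D(P_{\mathbf X_S}\|P_S)\big]\ge0.
$$
Thus $nR_{\rm CO}(P_{\mathbf X})\le Z$. By Theorem 1, with probability at least $1-1/n$, the protocol $\pi_n$ attains omniscience within $Z+O(\ell)$ bits. Its length is always $O(n)$, so its average length is at most $\mathbb EZ+O(\ell)$.

For the converse, apply Lemma 10 with $q_S=P_S^n$. On the support of $P^n$ we have $\prod_Sq_S(\mathbf x_S)^{1/k}=P^n(\mathbf x)2^{\frac{k-1}kZ_\sigma}$. Every protocol therefore satisfies, for $u\ge0$,
$$
\Pr(\mathsf{Omn},\ |\Pi|\le Z-u)\le|\Sigma|\,2^{-u/2}. \tag{26}
$$
Integrating over $u$ gives $\mathbb E|\Pi|\ge\mathbb E[Z\mathbf 1_{\mathsf{Omn}}]-O(1)$. If the error probability is at most $1/n$, this is at least $\mathbb EZ-O_P(1)$.

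It remains to evaluate $\mathbb EZ$. By Hoeffding's inequality, a partition outside $\Sigma^*$ attains the maximum with exponentially small probability. Restricting the maximum to $\Sigma^*$ thus changes $\mathbb EZ$ by $O_P(1)$.

We use the following result of Zhai [21, Theorem 1.1]. Take $n$ IID centered random vectors in $\mathbb R^d$ of norm at most $\beta$, and divide their sum by $\sqrt n$. The quadratic Wasserstein distance between the result and the centered Gaussian with the same covariance is at most $5\sqrt d\,\beta(1+\log n)/\sqrt n$. The maximum of the coordinates is a $1$-Lipschitz function, so
$$
\mathbb EZ=nR_{\rm CO}(P)+\Lambda(P)\sqrt n+O_P(\log n). \tag{27}
$$
This proves (i).

For (ii), apply (26) to the given protocol with $u=2\log(n|\Sigma|)$. We obtain $\Pr(Z\ge l+u)\le\delta+1/n$. Combining this with the bound $Z+O(\ell)$ for $\pi_n$ proves the claim. ∎

*Proof of Theorem 4.* The extraction step follows [3]. We use the leftover hash lemma in the following form (see [22]). Let $X$ be uniform on $M$ points, and let a jointly distributed variable $V$ take at most $M'$ values. Hash $X$ to $j$ bits with an independently seeded $2$-universal family. Then the joint law of the hash, $V$ and the seed is within variational distance $\frac12\sqrt{2^jM'/M}$ of the law in which the hash is uniform and independent of the other two.

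Let $l(T)=nR_{\rm CO}(T)+O(\ell)$ be the bound (9) for $\epsilon=1/n$. The parties run $\pi_n$ and compute the joint type $T$ of the recovered data. With fresh public coins, they hash the data to
$$
j(T)=\max\big\{0,\ \lfloor\log|T|-l(T)-2\ell\rfloor\big\}
$$
bits. Define the key by applying the same operation to the true data. All parties obtain it with probability at least $1-1/n$.

Condition on the true type $T$. Let $\Pi'$ equal $\Pi$ if $|\Pi|\le l(T)$, and a fixed symbol otherwise. Then $\Pi'$ takes at most $2^{l(T)+1}$ values, and $\Pr(\Pi'\ne\Pi\mid T)\le1/n$. Given $T$ and the coins of $\pi_n$, the data are uniform on the type class. The lemma therefore gives distance at most $1/n$ with $\Pi'$ in place of $\Pi$; when $j(T)=0$ the distance is zero. Returning to $\Pi$ adds at most $2/n$. The key length is a function of $T$, so by convexity the bound $3/n$ also holds when we condition only on the length.

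Finally,
$$
\mathbb E\log|P_{\mathbf X}|=H(\mathbf X\mid P_{\mathbf X})\ge nH(P)-N\log(n+1),\qquad \mathbb E\,l(P_{\mathbf X})\le\mathbb EZ+O(\ell).
$$
The bound on the average key length follows from (27). ∎

## References

[1] A. El Gamal and A. Orlitsky, "Interactive data comparison," in *Proc. FOCS*, 1984.

[2] I. Csiszár and P. Narayan, "Secrecy capacities for multiple terminals," *IEEE Trans. Inf. Theory*, vol. 50, no. 12, 2004.

[3] H. Tyagi and S. Watanabe, "Universal multiparty data exchange and secret key agreement," *IEEE Trans. Inf. Theory*, vol. 63, no. 7, 2017; arXiv:1605.01033.

[4] J. Rissanen, "Universal coding, information, prediction, and estimation," *IEEE Trans. Inf. Theory*, vol. 30, no. 4, 1984.

[5] Y. M. Shtarkov, "Universal sequential coding of single messages," *Probl. Inf. Transm.*, vol. 23, no. 3, 1987.

[6] S. C. Draper, "Universal incremental Slepian–Wolf coding," in *Proc. Allerton Conf.*, 2004.

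[7] E.-H. Yang and D.-K. He, "Interactive encoding and decoding for one way learning: Near lossless recovery with side information at the decoder," *IEEE Trans. Inf. Theory*, 2010.

[8] M. Braverman and A. Rao, "Information equals amortized communication," in *Proc. FOCS*, 2011.

[9] A. Kozachinskiy, "On Slepian–Wolf theorem with interaction," arXiv:1506.00617.

[10] H. Tyagi, P. Viswanath, and S. Watanabe, "Interactive communication for data exchange," arXiv:1601.03617.

[11] H. Tyagi and S. Watanabe, "Optimality of the recursive data exchange protocol," in *Proc. ISIT*, 2017, pp. 2855–2859.

[12] C. T. Li and V. Anantharam, "One-shot variable-length secret key agreement approaching mutual information," arXiv:1809.01793.

[13] A. Romashchenko and M. Zimand, "An operational characterization of mutual information in algorithmic information theory," arXiv:1710.05984.

[14] M. Zimand, "Secret key agreement from correlated data, with no prior information," arXiv:1910.03757.

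[15] E. Kushilevitz and N. Nisan, *Communication Complexity*. Cambridge University Press, 1997.

[16] H. Yamamoto and K. Itoh, "Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback," *IEEE Trans. Inf. Theory*, 1979.

[17] N. Milosavljevic, S. Pawar, S. El Rouayheb, M. Gastpar, and K. Ramchandran, "Optimal deterministic polynomial-time data exchange for omniscience," arXiv:1108.6046.

[18] N. Ding, C. Chan, Q. Zhou, R. A. Kennedy, and P. Sadeghi, "Determining optimal rates for communication for omniscience," arXiv:1611.08367.

[19] H. O. Lancaster, "The derivation and partition of $\chi^2$ in certain discrete distributions," *Biometrika*, vol. 36, 1949.

[20] C. Chan and L. Zheng, "Mutual dependence for secret key agreement," in *Proc. CISS*, 2010.

[21] A. Zhai, "A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate," *Probab. Theory Relat. Fields*, 2018; arXiv:1602.05565.

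[22] M. Hayashi, H. Tyagi, and S. Watanabe, "Secret key agreement: General capacity and second-order asymptotics," *IEEE Trans. Inf. Theory*, 2016.
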